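\documentclass{amsart}
\usepackage{times}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{obs}{Observation}
\newcommand{\pf}{\noindent{\sl Proof. }}
\renewcommand{\Re}{{\mathbb R}}
\newcommand{\nc}{{\mathcal N}}
\newcommand{\fm}{{\mathcal F}}

\begin{document}

\title[Total Curvature and Knotting of Graphs]
{Total Curvature and Knotting of Graphs\\ of Arbitrary Type in $\Re^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knotted curve in $\Re^3$ has total curvature greater than $4\pi$.
Gulliver and Yamada defined the net total curvature $\nc(\Gamma)$ of a
graph $\Gamma\subset\Re^3$, proved that a theta graph with
$\nc(\Gamma)<4\pi$ is unknotted, and asked for the corresponding bound
for other homeomorphism types. We prove that {\em every} connected graph
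with $\nc(\Gamma)\leq4\pi$ is unknotted; the constant is optimal, even for
theta graphs. We then find the optimal constant $\fm(G)$ for each
homeomorphism type $G$, as a minimum over finitely many orientations.
Below $\fm(G)$ all embeddings are unknotted, while infinitely many knotted
isotopy classes occur below any larger number. We evaluate $\fm(G)$ for
several families. The arguments are given for polygonal graphs, and are
carried over to continuous graphs in the last section.
\end{abstract}

\maketitle

\section{Introduction: Curvature and Knotting of a Graph}\label{intro}

The theorem of F\'ary \cite{Fa} and Milnor \cite{M} says that a closed
curve in $\Re^3$ needs more than $4\pi$ of total curvature in order to be
knotted. Milnor's proof has three parts. The total curvature is $2\pi$
times the average number of local maxima of a linear height function. A
curve on which some height function has only one local maximum is
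unknotted. Finally, a separate geometric argument excludes the value
$4\pi$ itself.

For graphs, the first part was supplied by Gulliver and Yamada \cite{GY}.
The purpose of this paper is to supply the other two. A {\em graph} will be
finite and connected; loops and multiple edges are allowed. We write $G$
for an abstract graph and $\Gamma$ for an embedded copy of it in $\Re^3$.
We call $\Gamma$ {\em unknotted} if it is ambient isotopic to a graph in a
plane, and {\em knotted} otherwise. A polygonal graph which lies on a
piecewise linear $2$-sphere in $S^3$ is unknotted, by Alexander's theorem.

\vspace{2mm}
\centerline{\bf Net Total Curvature}
\vspace{2mm}

Let $\Gamma$ be polygonal, with its corners counted among the vertices.
Call $e\in S^2$ {\em generic} if the height $\langle e,\cdot\rangle$ takes
distinct values at the vertices. Let $d^+(e,q)$ and $d^-(e,q)$ be the
numbers of edges which leave the vertex $q$ upward and downward. The
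{\em net total curvature} of \cite{GY} is
\begin{equation}\label{defnc}
\nc(\Gamma)=\frac14\sum_q\int_{S^2}\big[d^-(e,q)-d^+(e,q)\big]^+\,dA(e).
\end{equation}
A vertex of valence two contributes its exterior angle. For a continuous
graph, $\nc(\Gamma)$ is the supremum of $\nc(P)$ over the inscribed
polygonal graphs $P$ whose vertices include those of $\Gamma$.

The main theorem of \cite{GY} concerns the theta graph, which has two
vertices joined by three edges. It states that $\nc(\Gamma)\geq3\pi$, with
equality only for a convex plane curve with a chord, and that $\Gamma$ is
unknotted if $\nc(\Gamma)<4\pi$. At the end of Section 4 of that paper, the
authors ask for the bound of F\'ary--Milnor type for an arbitrary
homeomorphism type.

In \cite{GY2} they showed that the infimum of $\nc$ over a homeomorphism
type, or over an isotopy class, is computed by a single height function.
They evaluated it for many graphs, and they observed that for complete
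graphs a sequence of distinct isotopy classes can share the same infimum.
The unknotting theorem of \cite{GY2} is again the one for theta graphs with
$\nc<4\pi$. Taniyama \cite{T} and Nicolaescu \cite{N} worked with other
notions of total curvature. Nicolaescu classified the semialgebraic graphs
which are tight for his notion. Both \cite{GY} and \cite{N} point out that
a circle with two parallel chords can be knotted with almost minimal
curvature. An unknotting statement in \cite{N} would give the bound $5\pi$
for theta graphs; Remark \ref{fivepi} explains why that bound does not
hold.

\vspace{2mm}
\centerline{\bf Bounds for Arbitrary Graphs}
\vspace{2mm}

Our first result removes from the theorem of \cite{GY} both the hypothesis
on the homeomorphism type and the strictness of the inequality:
\begin{center}
{\em every connected graph with $\nc(\Gamma)\leq4\pi$ is unknotted.}
\end{center}
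Connectedness is needed, as two linked round circles show.

The second result answers the question of \cite{GY}. We characterize, by
three conditions on cycles (Definition \ref{orderly}), the height functions
on a graph which force it to be unknotted. This gives a finite
combinatorial formula (Definition \ref{constants}) for
$$
\fm(G)=\inf\{\nc(\Gamma):\Gamma\text{ is a knotted embedding of }G\}.
$$
If $G$ is not a tree, $\fm(G)$ exceeds the infimum of $\nc$ over {\em all}
embeddings of $G$ by $0$, $\pi$ or $2\pi$. Each of these values occurs, and
the difference is $0$ whenever $G$ contains a subdivision of $K_4$.

One would like every embedding with $\nc(\Gamma)=\fm(G)$ to be unknotted
as well. We prove this when $\fm(G)=4\pi$, and for all bridgeless trivalent
planar graphs. In general it is false, even for $3$-connected planar
graphs (Observation \ref{attained}). The results are collected in Theorem
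\ref{final}.

\section{Some Combinatorics}\label{comb}

By an {\em orientation} $D$ of $G$ we shall always mean an orientation,
without directed cycles, of some subdivision of $G$. Further subdivision of
the directed edges is ignored. We think of the edges as pointing upward,
and write $d^+(q)$, $d^-(q)$ for the numbers of outgoing and incoming edges
at $q$. The {\em weight} of $D$ is
$$
m(D)=\frac12\sum_q|d^+(q)-d^-(q)|=\sum_q[d^+(q)-d^-(q)]^+
=\sum_q[d^-(q)-d^+(q)]^+.
$$
A {\em turning point} is a vertex of valence two with $d^+\neq d^-$; it
contributes $1$ to the first sum. A {\em height function} for $D$ is a
function $h$ which increases along each directed edge and has distinct
values at the vertices. A level of $h$ is {\em regular} if it contains no
vertex. A {\em cycle} is a subgraph homeomorphic to $S^1$, a {\em bridge}
is an edge lying on no cycle, and a {\em leaf} is a vertex of valence one.

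A polygonal graph and a generic $e$ determine an orientation $D_e$, and
\eqref{defnc} becomes
\begin{equation}\label{average}
\nc(\Gamma)=\frac14\int_{S^2}m(D_e)\,dA(e).
\end{equation}
Thus $\nc(\Gamma)$ is $\pi$ times the average weight. The following two
facts are essentially contained in \cite{GY2}.

\begin{lem}\label{basic}
{\rm(i)} At most $m(D)$ edges cross any regular level.

{\rm(ii)} If $\Gamma$ is polygonal and $e$ is generic, there are polygonal
graphs isotopic to $\Gamma$ whose net total curvature is arbitrarily close
to $\pi m(D_e)$.
\end{lem}
\pf
The number of edges crossing a level is the sum of $d^+-d^-$ over the
vertices below it, which gives (i). For (ii), apply the linear map which
fixes $e$ and multiplies $e^\perp$ by $\delta>0$. For a fixed $e'$ not
orthogonal to $e$ and small $\delta$, the orientation induced by $e'$ on
the image is $D_e$ or its reverse. Now use \eqref{average} and bounded
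convergence.
\qed

\medskip
A {\em top} of a cycle is a vertex at which both edges of the cycle go
down. A {\em bottom} is defined in the same way.

\begin{defi}\label{orderly}
An orientation is {\em orderly} if it has the following properties, and
{\em tangled} otherwise.
\begin{itemize}
\item[(a)] Every cycle has exactly one top and one bottom.
\item[(b)] Of any two disjoint cycles, one {\em precedes} the other: there
is an ascending path from its top to the bottom of the other.
\item[(c)] If two cycles have exactly one point in common, that point is
the top or the bottom of at least one of them.
\end{itemize}
\end{defi}

Directed graphs with property (a) have been studied for another purpose in
\cite{BALC}; we shall not use that work.

\begin{defi}\label{constants}
For a graph $G$, put
$$
\nc_0(G)=\pi\min_D m(D),\qquad
\fm(G)=\pi\min\{m(D):D\text{ is tangled}\},
$$
with $\fm(G)=\infty$ if $G$ is a tree.
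\end{defi}

Every orientation is induced by some polygonal embedding. By
\eqref{average} and Lemma \ref{basic}, $\nc_0(G)$ is therefore the infimum
of $\nc$ over all embeddings of $G$, as in \cite{GY2}. That $\fm(G)$ is the
infimum over the knotted ones will be Theorem \ref{threshold}.

\begin{lem}\label{four}
Property {\rm(a)} fails if and only if, for some height function, some
cycle crosses a regular level at least four times. If {\rm(a)} holds, then
{\rm(b)} fails if and only if, for some height function, two disjoint
cycles cross the same regular level. Every tangled orientation has weight
at least $4$.
\end{lem}
\pf
The ``if'' statements are clear. A cycle with two tops crosses a level just
below the lower of them at least four times.

Suppose (a) holds and neither of the disjoint cycles $A,B$ precedes the
other. Let $X$ be the set of vertices from which the bottom of $A$ or of
$B$ can be reached by an ascending path, possibly of length zero. Then $X$
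contains both bottoms and neither top. No edge points into $X$ from
outside, so some height function places $X$ below all other vertices. The
level just above $X$ crosses both cycles.

If (c) fails, a level just above the common point crosses each of the two
cycles at least twice. The last assertion now follows from Lemma
\ref{basic}(i).
\qed

\begin{cor}\label{gap}
If $G$ is not a tree, then
$\max\{4\pi,\nc_0(G)\}\leq\fm(G)\leq\nc_0(G)+2\pi$. The minimum defining
$\fm(G)$ may be taken over the finitely many orientations with at most four
turning points inside each edge of $G$.
\end{cor}
\pf
The lower bound follows from Lemma \ref{four}. For the upper bound, take an
orientation of least weight and insert two consecutive turning points in an
edge of a cycle. This adds $2$ to the weight and violates (a).

If an edge of $G$ contains five or more turning points of a tangled
orientation, cancel two consecutive ones. The weight drops, and no directed
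cycle is created. If the edge lies on a cycle, the three remaining turning
points violate (a). If it is a bridge, no ascending path traverses it
before or after the change, so (a)--(c) are unaffected. In both cases the
orientation is still tangled.
\qed

\medskip
For the rest of this section we {\bf assume} that $D$ is orderly, that $G$
has no leaves, and that a height function is fixed. We suppress all
vertices with $d^+=d^-=1$.

\begin{lem}\label{bridge}
If a bridge crosses a regular level, no other edge does.
\end{lem}
\pf
Let the bridge ascend from $x$ to $y$, and let $G_x$, $G_y$ be the
components left when it is removed. Both contain cycles, since there are no
leaves. Fix a cycle $B\subset G_y$. By (b), each cycle $A\subset G_x$
precedes $B$, along an ascending path through $x$. So no point of $A$ is
higher than $x$. An edge of $G_x$ which is on no cycle separates some such
$A$ from $x$. It therefore lies on the ascending path from $A$ to $x$.
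Hence no point of $G_x$ is higher than $x$. By symmetry, no point of $G_y$
is lower than $y$.
\qed

\medskip
An edge {\em passes} a vertex $q$ if one of its ends is lower than $q$ and
the other is higher. We call $q$ {\em narrow} if at most one edge passes
it.

\begin{lem}\label{key}
Let $u$ and $w$ be consecutive vertices in order of height, $u$ being the
lower. If $d^+(u)\geq2$ and $d^-(w)\geq2$, then $u$ or $w$ is narrow.
\end{lem}
\pf
Suppose neither is narrow. Let $t$ be a level between them, let $S$ be the
set of edges crossing it, and let $G^-$, $G^+$ be the subgraphs spanned by
the vertices below and above it. Then $S$ has at least four elements, and
none is a bridge by Lemma \ref{bridge}.

We {\bf claim} that there are two or more disjoint connected subgraphs of
$G^-$ which together contain the lower ends of all edges of $S$, and each
of which contains the lower ends of at least two of these edges. If $G^-$
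is disconnected, its components will do, since $S$ contains no bridge.

Suppose $G^-$ is connected. We take $\{u\}$ as one subgraph. The edges of
$S$ which do not start at $u$ are those which pass $u$, and there are at
least two of them. It suffices to show that they all start in the same
component of $G^--u$. Suppose instead that $s_1,s_2\in S$ start in
different components $K_1,K_2$. Each $K_i$ is joined to $u$ by an edge. No
component of $G^+$ can be joined to both $K_1$ and $K_2$: otherwise there
would be a cycle through $K_1$, $u$, $K_2$ and that component, with one top
at $u$ and another above $t$.

Let $C_i$ be a cycle containing $s_i$. By (a), it consists of two edges of
$S$, a path in $G^+$ and a path in $G^-$. The vertex $u$ is not interior to
the latter path, since it would then be a second top. So that path has its
vertices in $K_i\cup\{u\}$. The path in $G^+$ lies in a component joined to
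$K_i$. Thus $C_1\cap C_2\subset\{u\}$. Both cycles have points higher than
$u$ and points lower than $u$. This contradicts (b) if they are disjoint,
and (c) if they are not. The claim is proved.

By symmetry, using $w$, there is a similar family of subgraphs of $G^+$.
Form a bipartite multigraph $H$ whose nodes are the subgraphs in the two
families and whose edge set is $S$. Each side has at least two nodes, and
each node has valence at least two. If $H$ has no cycle of length at least
four, its underlying simple graph is a forest, without isolated nodes,
which is not a star. Such a forest has two disjoint pendant edges, and both
must be multiple edges of $H$. So $H$ contains either a cycle of length at
least four or two disjoint cycles of length two.

Join the corresponding edges of $S$ by paths within the chosen subgraphs.
We obtain in $G$ a cycle which crosses the level $t$ at least four times,
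or two disjoint cycles which both cross it. This contradicts Lemma
\ref{four}.
\qed

\section{Isotopy of polygonal graphs}\label{isotopy}

We shall now see that the orderly orientations are exactly those which
force a graph to be unknotted. Adding or deleting an edge which ends at a
leaf does not affect whether a polygonal graph is knotted.

\begin{pro}\label{unknot}
If $\Gamma$ is polygonal and $D_e$ is orderly for some generic $e$, then
$\Gamma$ is unknotted.
\end{pro}
\pf
Deleting leaves preserves (a)--(c), so we may assume that there are none.
Suppress the vertices with $d^+=d^-=1$, and list the others as
$v_1,\dots,v_n$ in order of increasing height $h$. Choose levels
$$t_0<h(v_1)<t_1<\dots<h(v_n)<t_n.$$
Add a point to each horizontal plane, so that
$\Gamma\subset S^2\times\Re\subset S^3$. Let $X_i$ be the finite set in
which $\Gamma$ meets the sphere $S_i=S^2\times\{t_i\}$. We shall build a
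sphere containing $\Gamma$ out of annuli. All curves, surfaces and maps are
piecewise linear.

A {\em guide} in $S_i$ is a simple closed curve containing $X_i$. Guides in
$S_{i-1}$ and $S_i$ are {\em compatible} if they bound a properly embedded
annulus in the slab $M_i=S^2\times[t_{i-1},t_i]$ which contains
$\Gamma\cap M_i$. This relation is unchanged if a guide is moved by an
isotopy of its sphere fixing the points of $\Gamma$.

After a level-preserving homeomorphism of $M_i$, the edges passing $v_i$
are vertical. The edges at $v_i$ are straight segments from $v_i$ to the
top and bottom faces of a box $B\times[t_{i-1},t_i]$, where $B$ is a convex
disk missed by the vertical edges. Suppose that two guides have the same
projection outside $B$, and that each meets $B$ in a single spanning arc.
Then they are compatible: use a vertical strip outside the box, and a cone
from $v_i$ inside it. This has three consequences.
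\begin{itemize}
\item[(1)] There is a compatible pair of guides in $S_{i-1}$ and $S_i$.
\item[(2)] If $d^+(v_i)\leq1$, every guide in $S_i$ is compatible with some
guide in $S_{i-1}$. If $d^-(v_i)\leq1$, every guide in $S_{i-1}$ is
compatible with some guide in $S_i$.
\item[(3)] If $v_i$ is narrow, every guide in $S_{i-1}$ is compatible with
every guide in $S_i$.
\end{itemize}
Indeed, (1) is immediate. In the first case of (2), the disk $B$ contains
at most one point of $X_i$. The given guide can therefore be isotoped,
fixing $X_i$, to meet $B$ in one arc. Replace that arc by an arc through
the points of $X_{i-1}$ in $B$. The second case is symmetric. In (3), the
disk complementary to $B$ contains at most one point of $X_{i-1}$, and the
same point of $X_i$. Both guides can then be isotoped to meet this disk in
the same single arc.

The vertices $v_1$ and $v_n$ are narrow. Let $v_j$ and $v_k$, $j<k$, be
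narrow vertices with no narrow vertex between them. We choose guides in
$S_j,\dots,S_{k-1}$ so that consecutive ones are compatible. If $k=j+1$,
any guide will do. Otherwise let $l$ be the first index with $j<l<k$ and
$d^+(v_l)\geq2$, or $l=k-1$ if there is none. Then $d^+(v_i)\leq1$ for
$j<i<l$. For $l<i<k$ we have $d^-(v_i)\leq1$ and $d^+(v_i)\geq2$, by
induction on $i$. The first of these inequalities follows from Lemma
\ref{key} applied to $v_{i-1}$ and $v_i$. It implies the second, because
$v_i$ is neither a leaf nor a suppressed vertex. Now apply (1) at $v_l$,
and use (2) to continue downward to $S_j$ and upward to $S_{k-1}$.

Choose any guides in $S_0$ and $S_n$. By (3), the guides are also
compatible across every narrow vertex. The union of the $n$ annuli with a
disk in $S_0$ and a disk in $S_n$ is a sphere containing $\Gamma$.
\qed

\begin{pro}\label{knot}
Let $D$ be a tangled orientation of $G$. Then infinitely many knotted
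isotopy classes contain a polygonal embedding for which the vertical
direction induces $D$.
\end{pro}
\pf
Let $H$ be the cycle, or the pair of cycles, which violates the first of
(a), (b), (c) to fail. Let $h$ be a height function for $D$, chosen as in
Lemma \ref{four} in the first two cases. It is enough to embed $H$ in
infinitely many knotted ways with $h$ as vertical coordinate. For the
remaining vertices can be placed at their given heights and joined by
monotone polygonal arcs in general position; and any one graph has only
finitely many subgraphs.

Suppose (a) or (b) fails. A regular level cuts $H$ into $j\geq2$ upper arcs
and $j$ lower arcs, with $j=2$ in the case of (b). Embed the upper arcs
side by side in a vertical plane, each as the graph of $h$ over its own
horizontal interval. Do the same with the lower arcs, and connect the two
families by a braid in a thin slab. The result is the plat closure of the
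braid. Every torus knot $T(2,2r+1)$ is a plat on $2j$ strands, and every
torus link $T(2,2r)$ is a plat on four strands. We obtain all these knots,
respectively links, by assigning the arcs of $H$ to the caps and cups in
the order and direction in which they occur along the plat.

Suppose (c) fails at the vertex $v$. Let $p$ be an odd prime. Put $T(2,p)$
in a position with two maxima and two minima, and cut off the lower
minimum. This gives a knotted arc above the horizontal plane of $v$, with
its ends on that plane. We place its remaining minimum just above $v$.
Together with its reflection in the plane, the arc forms a knot $K$, the
connected sum of $T(2,p)$ and its mirror image. Let $\tau$ be the short
vertical segment from the minimum to its reflection. Contracting $\tau$ to
$v$ gives a union $H_p$ of two cycles meeting only at $v$. Each has one top
and one bottom, both different from $v$. The heights of these four points
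can be adjusted freely on their sides of the plane, so $H_p$ is an
embedding of $H$ of the required kind.

To distinguish these graphs we count Fox $p$-colorings, that is,
homomorphisms from the fundamental group of the complement to the dihedral
group of order $2p$ which send all meridians to reflections. The knot $K$
has $p^3$ colorings. The group of $H_p$ is that of $K\cup\tau$, and it maps
onto the group of $K$, taking meridians of $H_p$ to meridians of $K$. So
$H_p$ has at least $p^3$ colorings. The unknotted embedding of $H$ has
$p^2$, so $H_p$ is knotted.

Now fix any embedding of $H$ and a diagram of it. Its colorings satisfy,
modulo $p$, one equation $2x=y+z$ for each crossing, with one unknown for
each arc. Modulo $2$, these equations say that the unknowns are constant
along each of the two cycles. The solution space thus has dimension $2$
modulo $2$. Hence it has dimension at most $2$ over the rationals, and
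modulo all but finitely many primes. So a fixed embedding is isotopic to
$H_p$ for only finitely many $p$.
\qed

\begin{thm}\label{threshold}
A polygonal embedding $\Gamma$ of $G$ with $\nc(\Gamma)<\fm(G)$ is
unknotted. If $G$ is not a tree and $\varepsilon>0$, then infinitely many
knotted isotopy classes contain polygonal embeddings of $G$ with
$\nc<\fm(G)+\varepsilon$.
\end{thm}
\pf
If $\Gamma$ is knotted, every generic $D_e$ is tangled by Proposition
\ref{unknot}. Then $\nc(\Gamma)\geq\fm(G)$ by \eqref{average}. For the
second assertion, apply Proposition \ref{knot} to a tangled orientation of
least weight, and then Lemma \ref{basic}(ii).
\qed

\section{Net total curvature $4\pi$}\label{endpoint}

Theorem \ref{threshold} and Corollary \ref{gap} show that every knotted
graph has $\nc\geq4\pi$. To exclude equality we study plane sections. For
knots the next result is known, and goes back to Milnor \cite{M}. The cone
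used in its proof is modeled on the classical argument that a knot has a
trisecant; see \cite{Ku}.

\begin{thm}\label{five}
If a connected polygonal graph $\Gamma$ is knotted, then some plane
containing no vertex crosses at least five of its edges.
\end{thm}
\pf
Suppose that $\Gamma$ is knotted and that every such plane crosses at most
four edges. We may assume that $\Gamma$ has no leaves. When a line $L$ is
under consideration, we subdivide $\Gamma$ so that an edge not contained in
$L$ meets $L$ at most in an endpoint. An edge with exactly one endpoint on
$L$ is a {\em leg}. A plane containing $L$ is {\em admissible} if it
contains no vertex off $L$. Any edge skew to $L$ is crossed by an
admissible plane.

\medskip
{\bf Step 1.} {\em There is a line $L$ which is coplanar with every edge,
and such that either $L$ contains a vertex of valence at least three, or
$\Gamma$ is a knot and $\Gamma\cap L$ has at least four components.}

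Suppose first that $\Gamma$ is a knot. By Kuperberg's theorem \cite{Ku}, a
nontrivial tame knot has four collinear points such that none of the three
segments between consecutive points lies in the knot. Their line $L$ meets
$\Gamma$ in at least four components, so there are at least eight legs. If
an edge $E$ were skew to $L$, take an admissible plane crossing $E$. Four
of the legs lie on one side of it. A small translation toward that side
gives a plane crossing five edges. So no edge is skew to $L$.

Otherwise $\Gamma$ has a vertex $v$ of valence at least three. We note:
\begin{itemize}
\item[$(*)$] a plane which contains $v$ and no other vertex crosses at most
two edges not incident to $v$.
\end{itemize}
Indeed, two of the edges at $v$ lie on one side of the plane, and we may
translate it slightly toward that side.

Let $Z$ be the radial projection of $\Gamma\setminus\{v\}$ to the unit
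sphere about $v$. Since there are no leaves, the farthest point of $\Gamma$
on a ray from $v$ belongs to an edge not collinear with $v$. So $Z$ is a
finite union of nondegenerate geodesic arcs. By $(*)$, almost every great
circle meets $Z$ in at most two points.

Suppose that $Z$ has no point of valence three or more. Its components are
then arcs and simple closed curves. If a closed component $Z_0$ is
accompanied by another component $Z_1$, choose a geodesic segment in $Z_1$.
The curve $Z_0$ is not the great circle of that segment, so it has a
segment on a different great circle. A generic great circle crossing both
segments meets $Z_0$ twice and $Z_1$ once, which is impossible. Thus $Z$ is
a simple closed curve or a disjoint union of arcs. In both cases it lies on
a simple closed spherical polygon. The infinite cone from $v$ over this
polygon, with the point $\infty$, is a sphere containing $\Gamma$. This
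contradicts the knottedness of $\Gamma$.

So $Z$ has a point $z$ of valence at least three. Let $R$ be the open ray
from $v$ through $z$, and let $L$ be its line. At least three legs end on
$R$. If an edge $E$ were skew to $L$, take an admissible plane crossing
$E$. Two of those legs lie on one side of it. Tilt the plane slightly about
a line through $v$ so that $R$ is left on the other side. The new plane
crosses $E$ and the two legs, contradicting $(*)$. This completes Step 1.

\medskip
Each component of $\Gamma\setminus L$ now lies in a {\em page}, that is, an
open half-plane bounded by $L$. We call these components {\em pieces}. The
{\em feet} of a piece are the points of $L$ in its closure. As in the usual
theory of planar graphs, two pieces {\em overlap} if they have three feet
in common, or if there are points $a<b<c<d$ on $L$ such that $a,c$ are feet
of one and $b,d$ are feet of the other.

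\medskip
{\bf Step 2.} {\em It is not possible to remove all overlaps by discarding
at most one piece.}

Suppose it were possible. Rotate the pieces slightly about $L$ so that they
lie in distinct pages. In $S^3$ the closed pages are disks with common
boundary $L\cup\{\infty\}$. Identify them, by rotation, with one round disk
$\Delta$. For each piece $Y$ which is not discarded, choose a disk
$\Delta_Y\subset\Delta$ meeting $\partial\Delta$ exactly in the feet of
$Y$. Since these pieces do not overlap, the disks can be chosen disjoint in
the interior of $\Delta$. (Take the convex hulls of the sets of feet, bend
the sides of polygons inward, separate equal chords, and thicken.)

An isotopy of the page of $Y$, fixed on $L$, pushes $Y$ into $\Delta_Y$.
After this, all these pieces can be rotated into the page opposite the
discarded piece, without meeting it or one another. This moves $\Gamma$
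into a plane, a contradiction.

\medskip
{\bf Step 3.} Let $n$ be the number of legs. Put $\sigma=1$ if $L$ contains
an edge of $\Gamma$, and $\sigma=0$ otherwise. Choose an admissible plane
and a point $o\in L$ which is not a vertex, lying inside an edge if
$\sigma=1$. Tilt the plane slightly, in each of the two senses, about its
line through $o$ perpendicular to $L$. Each leg crosses exactly one of the
two resulting planes, and an edge through $o$ crosses both. Therefore
$$n+2\sigma\leq8.$$

Suppose $\sigma=0$, so that each point of $\Gamma\cap L$ carries at least
two legs. If $\Gamma$ is a knot, there are exactly four such points, and
the pieces are four arcs joining them in some cyclic order. The only
possible overlap is between an arc from the first point to the third and an
arc from the second to the fourth. If instead $L$ contains a vertex of
valence at least three, then $\Gamma\cap L$ has at most three points.
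Overlapping pieces must then have three feet each, and there are at most
two such pieces. Both cases contradict Step 2.

Suppose $\sigma=1$, so that $n\leq6$. A piece with one foot overlaps
nothing. By Step 2, there must be three pieces $Y_1,Y_2,Y_3$ which overlap
in pairs. Each has exactly two legs, and there are no other legs. Their
feet are points $p_1<\dots<p_6$, and we may number the pieces so that $Y_i$
has the feet $p_i$ and $p_{i+3}$. Since there are no leaves,
$\Gamma\cap L\subset[p_1,p_6]$, and $L$ contains an edge starting at $p_1$.
Take $o$ inside this edge.

If $Y_2$ and $Y_3$ are not in opposite pages, some admissible plane has
both of them on one side. Tilt it about $o$ so that $p_2,\dots,p_6$ are
left on the other side. It then crosses the four legs of $Y_2$ and $Y_3$ as
well as the edge through $o$, which is impossible. So $Y_2$ and $Y_3$ lie
in opposite pages. The same argument at $p_6$ shows that $Y_1$ and $Y_2$
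lie in opposite pages. Hence $\Gamma$ lies in a plane, a final
contradiction.
\qed

\begin{thm}\label{fourpi}
A connected polygonal graph with $\nc(\Gamma)\leq4\pi$ is unknotted.
\end{thm}
\pf
Let $\Gamma$ be knotted. By Proposition \ref{unknot} and Lemma \ref{four},
$m(D_e)\geq4$ for every generic $e$. By Theorem \ref{five} and Lemma
\ref{basic}(i), $m(D_e)\geq5$ for all generic $e$ in a nonempty open set.
Now \eqref{average} gives $\nc(\Gamma)>4\pi$.
\qed

\section{Particular homeomorphism types}\label{types}

\subsection{Graphs containing $K_4$}

\begin{pro}\label{k4}
If $G$ contains a subdivision of $K_4$, then every orientation of $G$ is
tangled, and $\fm(G)=\nc_0(G)$.
\end{pro}
\pf
Some regular level separates two vertices $a,b$ of the $K_4$ from the other
two, $c,d$. The cycle $acbd$ crosses it at least four times.
\qed

\medskip
This applies to all nonplanar graphs, by Kuratowski's theorem. It also
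applies to all simple graphs of minimum valence at least three, by Dirac's
theorem. For a simple graph, $\nc_0(G)$ is realized by a height function
which is monotone on the edges \cite{GY2}. So $2\nc_0(G)/\pi$ is the
minimum {\em imbalance} of a vertex ordering, in the sense of \cite{BC}.
Computing this is NP-hard even for $5$-regular graphs \cite{KKW}. A closed
formula for $\fm(G)$ is therefore to be expected only in special families.

\subsection{One or two vertices}

Let $\theta_n$ consist of two vertices joined by $n\geq2$ edges, and let
$B_k$ consist of $k\geq1$ loops at one vertex.

\begin{pro}\label{families}
We have
$$
\begin{array}{ll}
\nc_0(\theta_n)=n\pi,&\fm(\theta_n)=\max\{n,4\}\,\pi,\\[1mm]
\nc_0(B_k)=2\lceil k/2\rceil\pi,\qquad&\fm(B_k)=(2\lceil k/2\rceil+2)\,\pi.
\end{array}
$$
\end{pro}
\pf
A level between the vertices of $\theta_n$ is crossed at least $n$ times,
and monotone edges give weight $n$. This is the value found in \cite{GY2}.
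Now let two of the edges rise from the lower vertex to a point above the
upper vertex, and then descend to it. Keep the other edges monotone. The
cycle formed by the two bent edges has two tops, and the weight is
$n+[2-(n-2)]^+=\max\{n,4\}$. Corollary \ref{gap} gives the matching lower
bound.

Every orientation of $B_k$ has even weight, since all valences are even.
Each loop contains a turning point, so the weight is at least
$2\lceil k/2\rceil$. This is attained when each loop has one turning point
and $\lceil k/2\rceil$ of the loops lie above the vertex. In a tangled
orientation, either some loop has at least three turning points, or two
loops have at least two each. So the weight is at least $k+2$, and hence at
least $2\lceil k/2\rceil+2$. Corollary \ref{gap} gives the matching upper
bound.
\qed

\medskip
In particular $\fm(\theta_3)=4\pi$, so Theorem \ref{fourpi} is optimal for
theta graphs. The difference $\fm-\nc_0$ equals $0$, $\pi$, $2\pi$ for
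$\theta_4$, $\theta_3$, $B_k$ respectively.

\begin{rem}\label{fivepi}
{\rm The arXiv version of \cite{N} states that $\theta_n$ is unknotted if
the average number of local minima of a linear height function is less than
$2$. For $n=3$ this hypothesis is equivalent to $\nc<5\pi$, and the
statement cannot hold as it stands. Take a trefoil with two maxima and two
minima, and join the minima by a monotone arc which leaves the lower one
upward and reaches the upper one from below. This knotted theta graph has
two local maxima and one local minimum, and its weight is $4$. After the
compression of Lemma \ref{basic}(ii), $\nc$ is close to $4\pi$ and the
average number of local minima is close to $3/2$.}
\end{rem}

\subsection{Trivalent graphs}

For the following class, which contains the theta graph, we obtain a closed
formula and can include the case of equality.

\begin{thm}\label{cubic}
Let $G$ be a planar graph without bridges, having $V$ vertices, all of
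valence three. Then $\fm(G)=\max\{4,\,2+V/2\}\,\pi$, and every polygonal
embedding with $\nc(\Gamma)\leq\fm(G)$ is unknotted.
\end{thm}
\pf
If $V=2$, then $G=\theta_3$, and Proposition \ref{families} and Theorem
\ref{fourpi} apply. Let $V\geq4$. The weight of any orientation is $V/2$
plus the number of local extrema, so it is at least $2+V/2$.

The graph $G$ is $2$-connected. It can thus be built from a cycle by
successively attaching paths at two distinct points. After two steps we
have either a subdivided $K_4$, or two disjoint cycles joined by two
disjoint paths. In the first case, take a height function which is monotone
on the six edges. In the second, put the maximum inside one connecting path
and the minimum inside the other, and let both cycles ascend from the
latter path to the former across a common level. In both cases there are
just two local extrema, and there is a level as in Lemma \ref{four}. These
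properties persist when the remaining paths are attached as monotone paths.
Hence $\fm(G)=(2+V/2)\pi$.

Now let $\nc(\Gamma)\leq(2+V/2)\pi$. By \eqref{average}, every generic
height function has just one local maximum. So $\Gamma$ is tight, and we
use the familiar structure of tight graphs (compare \cite{BK,N}). Let $P$
be the convex hull of $\Gamma$; we may assume it is three-dimensional.
Given an edge $[a,b]$ of $P$, choose a generic height function for which
$a$ is higher than $b$, and all vertices of $\Gamma$ off $[a,b]$ are lower
than $b$. Ascending in $\Gamma$ from $b$, we can stop only at $a$. Hence
$[a,b]\subset\Gamma$. So $\Gamma$ contains the $1$-skeleton $\Sigma$ of
$P$.

The graph $\Sigma$ is $3$-connected. By Whitney's theorem, in any embedding
of $G$ in a sphere the faces of $\Sigma$ have the same boundaries as the
faces of $P$. Therefore each component $Y$ of $\Gamma\setminus\Sigma$ has
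all its points of attachment on one face of $P$. Moreover, $Y$ lies in the
convex hull of these points. Otherwise a generic height function would have
a local maximum in $Y$, in addition to its maximum at a vertex of $P$. Thus
$\Gamma$ lies on the sphere $\partial P$.
\qed

\subsection{The infimum may be attained}

\begin{obs}\label{attained}
There is a $3$-connected planar graph $G$ which has a knotted embedding
with $\nc(\Gamma)=\fm(G)=\nc_0(G)=13\pi$.
\end{obs}

Let $W$ be the boundary of a plane triangle together with three chords. The
chords are to end at interior points of the sides, and to cross in pairs at
three distinct points $x_1,x_2,x_3$ inside the triangle. Place $W$ and a
copy $W'$ in general position in $\Re^3$ with their boundary triangles
linked, and add the segments $x_ix_i'$. The resulting graph $\Gamma$ is
knotted. Abstractly, $W$ is the $1$-skeleton of the triangular cupola, and
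$x_1x_2x_3$ bounds a face. So $G$ is planar and $3$-connected.

There are $18$ vertices of odd valence. At each of them all edges but one
occur in opposite pairs, so each contributes $\frac12$ to $m(D_e)$. The
corners of each triangle contribute a total of $2$. Thus $m(D_e)=13$ for
every generic $e$, and $\nc(\Gamma)=13\pi$.

Conversely, take any orientation and height function. Every vertex of odd
valence contributes at least $\frac12$. The highest point of $W$ is either
a turning point, or a vertex of odd valence with $|d^+-d^-|\geq3$. So it
contributes at least $1$ more. The same holds for the lowest point of $W$
and for the two extreme points of $W'$. Hence every weight is at least
$9+4$, and $13\pi\leq\nc_0(G)\leq\fm(G)\leq\nc(\Gamma)=13\pi$.
\qed

\medskip
In this example $\fm(G)=\nc_0(G)$. We do not know whether a knotted graph
can attain $\fm(G)$ when $\fm(G)>\max\{4\pi,\nc_0(G)\}$.

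\section{Continuous graphs}\label{nonsmooth}

To pass to arbitrary embeddings we use the tameness theorem of Gulliver and
Yamada \cite[Theorem 4]{GY}, which also appears in \cite{GY2}; see Denne
and Sullivan \cite{DS} for a closely related isotopy theorem. It states
that {\em a continuous graph $\Gamma$ with $\nc(\Gamma)<\infty$ is isotopic
to an inscribed polygonal graph $P$ with $\nc(P)\leq\nc(\Gamma)$.}

\begin{thm}\label{final}
Let $\Gamma\subset\Re^3$ be a continuous embedding of a finite connected
graph $G$. Then $\Gamma$ is unknotted in each of the following cases:
\begin{itemize}
\item[(i)] $\nc(\Gamma)\leq4\pi$;
\item[(ii)] $\nc(\Gamma)<\fm(G)$;
\item[(iii)] $G$ is planar, trivalent and bridgeless, with $V$ vertices,
and $\nc(\Gamma)\leq(2+V/2)\pi$.
\end{itemize}
The constant in {\rm(i)} is optimal, even among theta graphs. The constant
in {\rm(ii)} is optimal for every $G$ which is not a tree: for each
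$\varepsilon>0$, the embeddings of $G$ with $\nc<\fm(G)+\varepsilon$
represent infinitely many knotted isotopy classes. The strict inequality in
{\rm(ii)} cannot in general be replaced by a weak one.
\end{thm}
\pf
In each case $\nc(\Gamma)$ is finite, and the polygonal graph $P$ given by
the tameness theorem satisfies the same hypothesis as $\Gamma$. So $P$, and
with it $\Gamma$, is unknotted by Theorem \ref{fourpi}, \ref{threshold} or
\ref{cubic} respectively. The remaining assertions follow from Proposition
\ref{families}, Theorem \ref{threshold} and Observation \ref{attained}.
\qed

\end{document}
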